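# Pricing the attacker: a short proof of the equivalence theorem for non-additive security games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang, Liu and Shroff proved that computing the defender's minimax strategy in a non-additive security game is polynomial-time equivalent to a pseudo-Boolean optimization problem, the *defender oracle problem*. We give a short proof. The hard direction rests on one observation: attack costs can be chosen so that attacking uniformly at random is optimal, and then every set played by a minimax defender solves the oracle problem. The reductions preserve the targets, both strategy spaces and the support set.

## 1. Introduction

There are $n$ targets. An attacker picks a set $A\in\mathcal A$ and a defender picks a set $D\in\mathcal D$, where $\mathcal A,\mathcal D\subseteq 2^{[n]}$ are nonempty. Their payoffs are $B(A\setminus D)-C_a(A)$ and $-B(A\setminus D)-C_d(D)$. Adding a function of the opponent's move to a player's payoff changes no best response. So the equilibria are those of the zero-sum game
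$$M(A,D)=B(A\setminus D)-C_a(A)+C_d(D),$$
in which the attacker maximizes. To *solve* the game is to output a minimax strategy of the defender, as a list of sets with their probabilities.

A *D-NASG* is such a game in which $\mathcal A=\{A:|A|\le c\}$ for a constant $c\ge1$, $\mathcal D=\{D:|D|\le k\}$ for arbitrary $k$, and $C_d$ is additive. The main theorem of Wang, Liu and Shroff [1, Theorem 5] is:

> D-NASGs can be solved in polynomial time if and only if the defender oracle problem can.

The oracle problem is defined in Section 2.

### Earlier proofs

The proof in [1] factors the payoff matrix, then transforms and projects the strategy polytopes to obtain a compact linear program. It reduces this program to and from the separation problem for the defender's polytope (their Lemma 4), and to and from the game (their Lemma 5). It uses both directions of the equivalence of separation and optimization. Mixed strategies are recovered by an algorithmic Carathéodory theorem, a description of the projected vertices, and a vertex-mapping algorithm. This summary follows the account in [1], which defers the details to a supplement.

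Wang and Shroff [2] use the same machinery for a different payoff model with arbitrary $\mathcal D$. Xu [3] proved the analogous theorem for single-target attacks. His hard direction builds a membership oracle for the downward closure of the defender's polytope, and then invokes the theorem that membership suffices for optimization. I know of no simpler published proof.

### What is new

The contribution is the proof, and in particular the pricing argument of Lemma 2. It produces an optimal set directly from a minimax strategy.

The proof never tests membership in the defender's polytope, separates over it, or decomposes its points. It needs no matrix factorization or projection. It also does without the optimization-to-separation, membership-to-optimization and algorithmic Carathéodory theorems. Beyond the minimax theorem and elementary facts about polyhedra, it uses only the basic ellipsoid theorem, which all the earlier proofs also use.

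Sections 2–4 contain the whole proof. Section 5 contains complements that the proof does not need.

## 2. Statement

As in [1], utilities may have either sign. Input numbers are rational, and polynomial time takes their encoding length into account.

Let $S$ be a nonempty family of subsets of $[n]$. A game is *supported on $S$* if there are $b,a,d\in\mathbb Q^S$ with
$$B(U)=\sum_{V\subseteq U}b_V,\qquad C_a(A)=\sum_{V\subseteq A}a_V,\qquad C_d(D)=\sum_{V\cap D=\emptyset}d_V,$$
where $V$ ranges over $S$. We call it the game $(b,a,d)$.

Every D-NASG has this form with $S\subseteq\mathcal A$. By inclusion–exclusion, $b_V=\sum_{U\subseteq V}(-1)^{|V\setminus U|}B(U)$, a sum of at most $2^c$ terms, and likewise for $a$. The only nonzero entries of $d$ are $d_\emptyset=\sum_iC_d(\{i\})$ and $d_{\{i\}}=-C_d(\{i\})$. These coefficients are the "common utilities" of [1], and $S$ is its "support set".

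Define vectors $x(A),y(D)\in\{0,1\}^S$ by
$$x_V(A)=\mathbf 1[V\subseteq A],\qquad y_V(D)=\mathbf 1[V\cap D=\emptyset].$$
Extend $x$, $y$ and $M$ to mixed strategies $p\in\Delta(\mathcal A)$ and $q\in\Delta(\mathcal D)$ by taking expectations. Since $V\subseteq A\setminus D$ exactly when $x_V(A)y_V(D)=1$,
$$M(p,q)=\sum_{V\in S}b_V\,x_V(p)\,y_V(q)-a\cdot x(p)+d\cdot y(q).\tag{1}$$

**Oracle problem.** Given $w\in\mathbb Q^S$, find $D\in\mathcal D$ minimizing the pseudo-Boolean function
$$w\cdot y(D)=\sum_{V\in S}w_V\prod_{i\in V}\mathbf 1[i\notin D].$$

**Theorem 1.** *Let $S\subseteq\mathcal A$ be given as explicit lists, and let $\mathcal D$ be arbitrary. Solving games supported on $S$ and solving the oracle problem reduce to each other in deterministic polynomial time. Both reductions keep $n,\mathcal A,\mathcal D,S$ fixed. The oracle problem is solved using only games with $C_d=0$.*

In a D-NASG we have $|\mathcal A|=O(n^c)$, and the zero cost function is additive. So Theorem 1 gives [1, Theorem 5], separately for every choice of $c$, $k$ and $S$.

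*Output convention.* In [1] the oracle returns a point maximizing a linear function over $H'_d=\operatorname{conv}\{y(D):D\in\mathcal D\}$, where $S$ contains the singletons. Up to the sign of $w$, this is the same problem. An optimal set $D$ gives the optimal point $y(D)$. Conversely, scale $w$ to be integral and replace it by $2^nw+\sum_i2^{i-1}e_{\{i\}}$. The optimal point is then unique and equals $y(D)$ for a set $D$ that is optimal for $w$. Its singleton coordinates reveal $D$.

We use the following standard result. A *separation oracle* for a polyhedron $P$ takes a rational point. It either confirms that the point lies in $P$, or returns an inequality that is valid for $P$ and violated by the point.

**Ellipsoid theorem** ([4, Theorem 6.4.9]; [5, Theorem 14.1]). *There is a deterministic algorithm with the following property. Let $P\subseteq\mathbb R^m$ be defined by linear inequalities, each of encoding length at most $L$. Given $m$, $L$, a rational linear objective and a separation oracle for $P$, the algorithm finds an optimal point or reports that none exists. Its running time is polynomial in $m$, $L$, the length of the objective and the running time of the oracle.*

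## 3. An oracle solves the game

This direction is the standard method of keeping the constraints that the ellipsoid algorithm sees [4]; compare [3]. By the minimax theorem, the value of the game is the maximum of $u$ over
$$Q(M)=\{(p,u):\ p\in\Delta(\mathcal A),\ \ u\le M(p,D)\text{ for all }D\in\mathcal D\}.\tag{2}$$
This polyhedron lies in $\mathbb R^{|\mathcal A|+1}$, and each constraint has polynomial length.

To separate a point $(p,u)$, first check the constraints $p\in\Delta(\mathcal A)$. Then call the oracle with $w_V=b_Vx_V(p)+d_V$. By (1), its answer $D$ minimizes $M(p,D)$. So either the constraint for $D$ is violated or $(p,u)\in Q(M)$.

Maximize $u$ by the ellipsoid theorem, and let $\mathcal D'$ consist of the polynomially many sets that the oracle returned. Every separation answer in this run is also correct when $\mathcal D$ is replaced by $\mathcal D'$ in (2). Hence the output is optimal for that program too. So restricting the defender to $\mathcal D'$ does not change the value of the game.

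Now solve the explicit linear program
$$\min\{t:\ q\in\Delta(\mathcal D'),\ \ M(A,q)\le t\text{ for all }A\in\mathcal A\}.\tag{3}$$
Its solution $q$ holds every attack to the value of the original game, so it is a minimax strategy. ∎

## 4. A game solver gives an oracle

Fix $w\in\mathbb Q^S$, and let $\mu=\min_{D\in\mathcal D}w\cdot y(D)$. Let $p_0$ be the uniform distribution on $\mathcal A$, and put $\pi=x(p_0)$. Every $\pi_V$ is positive, because $S\subseteq\mathcal A$. Set
$$b_V=w_V/\pi_V.$$
For a vector $a\in\mathbb R^S$ of attack costs, let $M_a$ be the game $(b,a,0)$, and define
$$F(a)=\operatorname{val}(M_a)+\pi\cdot a.$$

**Lemma 2 (pricing).** *The minimum of $F$ is $\mu$. If $a$ minimizes $F$, then every set in the support of every minimax strategy of $M_a$ solves the oracle problem for $w$.*

*Proof.* Take any $a$, and let $q$ be a minimax strategy of $M_a$. The attacker may play $p_0$, so (1) gives
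$$F(a)\ \ge\ M_a(p_0,q)+\pi\cdot a\ =\ w\cdot y(q)\ \ge\ \mu.\tag{4}$$
Now let $D^*$ attain $\mu$, and put $a^*_V=b_Vy_V(D^*)$. By (1), $M_{a^*}(A,D^*)=0$ for every $A$. Hence $\operatorname{val}(M_{a^*})\le0$, and
$$F(a^*)\le\pi\cdot a^*=w\cdot y(D^*)=\mu.$$
So $\min F=\mu$, and at any minimizer (4) forces $w\cdot y(q)=\mu$. This is an average of numbers $w\cdot y(D)\ge\mu$, so each one with positive probability equals $\mu$. ∎

Inducing a prescribed behaviour through prices is a classical use of duality. For example, Bhaskar, Ligett, Schulman and Swamy [6] compute tolls that enforce a target flow by querying equilibria. Our solver does not report the strategy of the player being priced, so we minimize $F$ from its values alone.

The next lemma does this by the usual lexicographic perturbation. It is an elementary exact counterpart of convex minimization from values [4, Theorem 4.3.13], which we do not use.

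**Lemma 3.** *Let $F:\mathbb R^m\to\mathbb R$ be bounded below and equal to the maximum of finitely many affine functions ("pieces"), each of encoding length at most $L$. Given $m$, $L$ and an oracle for the values of $F$, one can find a minimizer in time polynomial in $m$ and $L$.*

*Proof.* We minimize $t$ over the polyhedron $\{(z,t):t\ge F(z)\}$ by the ellipsoid theorem. To separate a point with $t<F(z)$, it suffices to find a piece $\ell$ with $\ell(z)=F(z)$. Among such pieces, let $\ell$ have the lexicographically largest gradient $g$. We compute $g$, which determines $\ell$.

Let $s$ be the encoding length of $z$, and put
$$K=2^{2L+s},\qquad \varepsilon=\frac1{mK^2},\qquad z^{(j)}=z+\sum_{i=1}^j\varepsilon^ie_i\quad(0\le j\le m).$$
For any piece $\ell'$, with gradient $g'$,
$$\ell(z^{(j)})-\ell'(z^{(j)})=\bigl(\ell(z)-\ell'(z)\bigr)+\sum_{i=1}^j(g_i-g'_i)\,\varepsilon^i.$$
Every nonzero coefficient of this polynomial in $\varepsilon$ has absolute value between $1/K$ and $K$. By the choice of $\ell$, the first nonzero coefficient, if there is one, is positive. If it has degree $r$, its term is at least $\varepsilon^r/K$. The later terms total at most $mK\varepsilon^{r+1}=\varepsilon^r/K$ in absolute value. So the difference is nonnegative.

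Thus $F(z^{(j)})=\ell(z^{(j)})$ for all $j$, and
$$g_j=\bigl(F(z^{(j)})-F(z^{(j-1)})\bigr)/\varepsilon^j.\qquad∎$$

**End of the proof of Theorem 1.** We check that Lemma 3 applies to our $F$. By (1) and the minimax theorem,
$$F(a)=\max_{(p,u)\in Q(M_0)}\bigl[u+(\pi-x(p))\cdot a\bigr].$$
The polyhedron $Q(M_0)$ does not depend on $a$ and contains no line, so the maximum may be taken over its finitely many vertices. Each vertex is the unique solution of $|\mathcal A|+1$ tight constraints from (2). Cramer's rule therefore gives a polynomial bound $L$ on the length of every piece, computable from the input length.

One call to the game solver evaluates $F(a)$. From its answer $q$ for $M_a$, we compute $\operatorname{val}(M_a)=\max_{A\in\mathcal A}M_a(A,q)$.

So Lemma 3 finds a minimizer $a$ of $F$ in polynomial time. Solve $M_a$ once more, and output any set that is played with positive probability. By Lemma 2, it solves the oracle problem. ∎

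## 5. Complements

### 5.1 Unrestricted attacks

The other algorithmic reduction in [1], its Theorem 3, concerns $\mathcal A=\mathcal D=2^{[n]}$ and a game $(b,a,d)$ with $|S|$ polynomial in $n$. It says that an oracle solves the game in polynomial time. The argument of Section 3 proves this too.

Here $x(A)=y([n]\setminus A)$, so the oracle optimizes linear functions over the $0/1$ polytope $X=\operatorname{conv}\{x(A):A\subseteq[n]\}$. For this extension only, we use the converse of the ellipsoid theorem: a $0/1$ polytope is defined by inequalities of polynomial length, and optimization over it yields separation in polynomial time [4, Lemma 6.2.4 and Theorem 6.4.9].

By (1), $M(p,D)$ is an affine function of $x(p)$. So run Section 3 with the variable $x\in X$ in place of $p$, obtaining $\mathcal D'$. Program (3) now has exponentially many constraints. But $M(A,q)$ is affine in $x(A)$, so the oracle separates them, and the ellipsoid theorem solves (3). ∎

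### 5.2 One call suffices if the instance may grow

Suppose one wants only the weaker reading of [1, Theorem 5], in which the solver accepts D-NASGs with every $n$, $k$ and support. Then the hard direction needs no ellipsoid algorithm at all. For $c=1$ the oracle problem is solved by sorting. For $c\ge2$ we adapt the conflict graph of a pseudo-Boolean function [7].

Given $w$ and $0\le k\le n$, let $R=\max_V|w_V|$. Take as new targets the following weighted statements about an unknown set $D$:

- "$D\cap V=T$", for each $V\in S$ and $T\subseteq V$, with weight $R-w_V$ if $T=\emptyset$ and weight $R$ otherwise;
- "$i\notin D$", for each $i\in[n]$, as a separate target of weight $0$.

There are $N\le2^c|S|+n$ targets. Their weights are nonnegative; let $W$ be the total. Two statements *conflict* if they disagree on whether some element lies in $D$.

The statements true of $D$ form a conflict-free set $I(D)$, of size $|S|+n-|D|$ and weight $R|S|-w\cdot y(D)$. Every conflict-free set is contained in some $I(D)$: take for $D$ the elements that it asserts to lie in $D$. So it suffices to find a heaviest conflict-free set of size at least $r=|S|+n-k$. Equivalently, we need a lightest *cover*, meaning a set of at most $N-r$ targets that meets every conflicting pair. A cover exists, namely the complement of $I(\emptyset)$.

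Form a D-NASG on these targets with defender budget $N-r$, the weights as defence costs, and $C_a=0$. Let $B(U)=N^2(W+1)$ if $U$ is a conflicting pair, and $B(U)=0$ otherwise.

A lightest cover, of weight $\lambda\le W$, concedes exactly $\lambda$ against every attack. Against a uniformly random pair of targets, a cover concedes its weight, while any other feasible defence concedes more than $W$. A minimax strategy concedes at most $\lambda$, so it is supported on lightest covers. ∎
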